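\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{exam}{Example}
\newtheorem{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\GK}{GKdim}

\begin{document}

\title{Chains of prime ideals in algebras of quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a field and let $A$ be a $K$-algebra generated by a finite-dimensional subspace $V$ containing $1$. Suppose that $\gamma=\liminf \dim(V^n)/n^2$ is finite. We show that:
\begin{enumerate}
\item $A$ has at most $8\gamma$ prime ideals $P$ with $\GK(A/P)>1$;
\item the classical Krull dimension of $A$ is at most $8\gamma+1$;
\item the dimensions of the extended centroids of the non-PI prime factors of $A$ add up to at most $8\gamma$.
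\end{enumerate}
In particular, algebras of quadratic growth satisfy the ascending chain condition on prime ideals, which answers a question going back to Bergman. The growth condition is optimal: every growth bound $f$ with $f(n)/n^2\to\infty$ allows an infinite ascending chain of primes. We also determine when $A$ satisfies the Dixmier-Moeglin equivalence.

\medskip
\noindent\textbf{Keywords:} quadratic growth, Gelfand-Kirillov dimension, classical Krull dimension, extended centroid, Dixmier-Moeglin equivalence, prime spectrum.

\noindent\textbf{Mathematics Subject Classification:} 16P90, 16N60, 16D25, 16D60.
\end{abstract}

\section{Introduction}\label{Introduction}

A basic problem in the theory of finitely generated algebras is to decide how much of the ideal structure is controlled by growth. For linear growth the answer is classical. Small, Stafford, and Warfield \cite{SSW} showed that an algebra of Gelfand-Kirillov dimension one satisfies a polynomial identity (is PI), and it follows that its chains of prime ideals have length at most one. By Bergman's gap theorem, the next possible rate of growth is quadratic. Here one meets the Weyl algebra, the quantum plane, and many non-noetherian algebras, and no comparable structure theorem is available.

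A question going back to Bergman asks whether a finitely generated algebra of quadratic growth can have an infinite ascending chain of prime ideals; see \cite{BS1} for a discussion of this circle of problems. For noetherian algebras it cannot, because a nonzero ideal of a prime Goldie ring contains a regular element, and factoring out such an ideal lowers the Gelfand-Kirillov dimension. In general the dimension need not drop, and Bell \cite{Bell1} constructed algebras of Gelfand-Kirillov dimension two with infinite chains of primes.

The closest earlier work is that of Bell and Smoktunowicz. In \cite{BS1} they bounded chains of primes in \emph{graded} algebras of quadratic growth, by showing that each step in a chain uses up a definite part of the growth. In \cite{BS2} they showed, with no grading, that a nonzero ideal of a finitely generated prime non-PI algebra grows at least quadratically, with a constant that depends on the ideal. This is enough to control the extended centroid. It does not exclude an infinite chain, since the constants might form a convergent series. To the best of our knowledge, the question has remained open for algebras without a grading.

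We settle it, over every field. A \emph{frame} of an algebra is a finite-dimensional generating subspace containing $1$, and $C(R)$ denotes the extended centroid of a prime algebra $R$.

\begin{defn}
A prime ideal $P$ of a finitely generated algebra $A$ is \emph{large} if $\GK(A/P)>1$, and \emph{small} otherwise.
\end{defn}

The following theorem bounds the total number of large primes, whether or not they form a chain.

\begin{thm}\label{thm: main}
Let $K$ be a field, let $A$ be a $K$-algebra with a frame $V$, and suppose that
\[
\gamma:=\liminf_{n\to\infty}\frac{\dim V^n}{n^2}<\infty .
\]
Then:
\begin{enumerate}
\item $A$ has at most $8\gamma$ large prime ideals;
\item every chain of prime ideals of $A$ has length at most $8\gamma+1$;
\item $\sum_P \dim_K C(A/P)\le 8\gamma$, where $P$ runs over the primes for which $A/P$ is not PI.
\end{enumerate}
\end{thm}

No weaker upper bound on the growth gives even the ascending chain condition.

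\begin{thm}\label{thm: sharp}
Let $K$ be a field and let $f$ be a real-valued function on the positive integers with $f(n)/n^2\to\infty$. There is a prime $K$-algebra with a frame $V$, satisfying $\dim V^n\le f(n)$ for all large $n$, which has an infinite strictly ascending chain of prime ideals.
\end{thm}

Our argument has points in common with the proof by Abrams, Bell, and Rangaswamy \cite{ABR} of the Dixmier-Moeglin equivalence for Leavitt path algebras of finite graphs, where Goldie's theorem is also unavailable. They control the prime spectrum with a finite supply of ideals, those generated by vertices, using the fact that finitely many nonzero ideals of a prime ring have nonzero product. They treat rationality through bimodule maps defined on ideals, and they pass to a purely transcendental extension when the base field is too small. All three devices also appear below. Here the finiteness comes from a gap theorem for ideals (Theorem \ref{thm: gap}): in a finitely generated prime algebra of Gelfand-Kirillov dimension greater than one, every nonzero ideal grows asymptotically at least as fast as $n^2/8$. The constant is independent of the field, the algebra, the frame, and the ideal. As in \cite{ABR}, the resulting finiteness also tells us which primes are locally closed (Corollary \ref{cor: DM}).

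The paper is organized as follows. In \S\ref{Growth} we collect the facts about growth and polynomial identities that we need, and in \S\ref{Mart} those about the extended centroid. In \S\ref{Ideals} we prove the gap theorem for ideals. In \S\ref{Spectrum} we prove Theorem \ref{thm: main}, derive its consequences, and give the construction that proves Theorem \ref{thm: sharp}.

\section{Algebras of quadratic growth}\label{Growth}

All algebras are associative and have an identity. Let $A$ be a $K$-algebra with a frame $V$. We write $V^n$ for the span of the products of $n$ elements of $V$, with $V^0=K$. These spaces increase with $n$, and their union is $A$. The \emph{Gelfand-Kirillov dimension}
\[
\GK(A)=\limsup_{n\to\infty}\frac{\log\dim V^n}{\log n}
\]
does not depend on $V$. The algebra has \emph{quadratic growth} if $\dim V^n/n^2$ is bounded above and below by positive constants. Our general reference is \cite{KL}.

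We use Bergman's gap theorem in the quantitative form that its proof gives.

\begin{prop}[Bergman; {\cite[Lemma 2.4 and the proof of Theorem 2.5]{KL}}]\label{prop: Bergman}
If $\dim V^d-\dim V^{d-1}\le d$ for some $d\ge1$, then $\GK(A)\le1$. Hence, if $\GK(A)>1$, then
\[
\dim V^m\ge\binom{m+2}{2}\qquad\text{for all } m\ge0 .
\]
\end{prop}

\begin{prop}\label{prop: PI}
Let $R$ be a finitely generated prime algebra over a field.
\begin{enumerate}
\item[(i)] If $\GK(R)\le1$, then $R$ is PI and every nonzero ideal of $R$ has finite codimension.
\item[(ii)] If $R$ is PI, then $R$ satisfies a standard identity, every nonzero ideal of $R$ contains a nonzero central element, the Jacobson radical $J(R)$ is zero, and every primitive factor of $R$ is finite-dimensional and simple.
\end{enumerate}
\end{prop}

Part (ii) is found in \cite[\S13.6 and \S13.10]{MR}. The first assertion of (i) is \cite{SSW}. The second follows from (ii), because factoring out an ideal that contains a regular element lowers the Gelfand-Kirillov dimension by at least one \cite[Proposition 3.15]{KL}. Note that by (i), a prime $P$ for which $A/P$ is not PI is large.

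\begin{rem}\label{rem: base}
Let $F=K(t)$ be a rational function field. If $A$ is prime, then so is the polynomial ring $A[t]$, and hence so is its central localization $A\otimes_KF$. The space $V\otimes_KF$ is a frame of the $F$-algebra $A\otimes_KF$, with the same growth function as $V$.
\end{rem}

\begin{exam}\label{exam: Toeplitz}
The algebra $B=K\langle x,y\rangle/(yx-1)$ is the Leavitt path algebra of a loop with one exit to a sink. It is prime and has basis $\{x^iy^j\}$, so its frame $U=K+Kx+Ky$ has $\dim U^n=\binom{n+2}{2}$. The product of $N$ copies of $B$, with the frame $U\times\cdots\times U$, has $\gamma=N/2$, and the kernels of its $N$ projections are large primes. Thus the constant $8$ in Theorem \ref{thm: main}(1) cannot be replaced by a number smaller than $2$.
\end{exam}

\section{The extended centroid}\label{Mart}

We recall the little that we need from \cite[Chapter 2]{BMM}. Let $R$ be a prime $K$-algebra. Its \emph{extended centroid} $C=C(R)$ is the center of its Martindale ring of quotients, and is a field containing $K$. Each $c\in C$ is given by a bimodule map from a nonzero ideal $J$ of $R$ into $R$. Inside the ring of quotients this map is multiplication by $c$, so $cJ\subseteq R$. If $R$ is simple, then $C$ is the center of $R$.

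The subring $RC$ of the ring of quotients is the \emph{central closure} of $R$. It is a prime $C$-algebra. If $V$ is a frame of $R$ over $K$, then $CV$ is a frame of $RC$ over $C$.

\begin{rem}\label{rem: denominators}
Given $c_1,\ldots,c_d\in C$ and a nonzero ideal $I$ of $R$, there is a nonzero $z\in R$ with $c_sz\in I$ for all $s$. Indeed, choose nonzero ideals $J_s$ with $c_sJ_s\subseteq R$, and take any nonzero $z$ in $J_1\cdots J_dI$. This product is nonzero because $R$ is prime.
\end{rem}

\begin{defn}
A prime ideal $P$ of a $K$-algebra $A$ is \emph{rational} if $C(A/P)$ is algebraic over $K$. It is \emph{locally closed} if it is not the intersection of the primes that properly contain it. Following \cite{ABR}, we say that $A$ satisfies the \emph{Dixmier-Moeglin equivalence} if its primitive, its rational, and its locally closed primes are the same.
\end{defn}

\section{Growth of ideals}\label{Ideals}

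Let $A$ be a $K$-algebra with a frame $V$. For $z\in A$ and $n\ge0$ we put
\[
T_n(z):=\sum_{i+j\le n}V^izV^j=\sum_{j=0}^nV^{n-j}zV^j .
\]
These spaces increase with $n$, and their union is the ideal generated by $z$. Clearly
\begin{equation}\label{eq: nested}
w\in T_k(z)\quad\Longrightarrow\quad T_n(w)\subseteq T_{n+k}(z).
\end{equation}

There are two ways in which an ideal can be forced to grow. It may contain an element that is not killed by any nonzero element of $V^m$, in which case Proposition \ref{prop: Bergman} applies. Or it may contain an element $z$ for which all of $zV^m$ is killed by a single nonzero element. We first treat the second case, and then show that one of the two always occurs.

\begin{lem}\label{lem: annihilator}
Let $A$ be prime and infinite-dimensional, let $z\in A$ be nonzero, and let $m\ge0$. Suppose that $zV^my=0$ or $yV^mz=0$ for some nonzero $y\in A$. Then
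\[
\dim T_m(z)\ge\binom{m+2}{2}.
\]
\end{lem}

\begin{proof}
The algebra $A$ has no nonzero finite-dimensional left ideal. Indeed, the left annihilator of such a left ideal would be an ideal of finite codimension, hence nonzero, and this contradicts primeness. If $V^{i+1}w=V^iw$, then $Aw=V^iw$ is finite-dimensional. Therefore
\begin{equation}\label{eq: linear}
\dim V^iw\ge i+1\qquad\text{for all nonzero } w\in A \text{ and all } i\ge0 .
\end{equation}

Replacing $A$ by its opposite algebra if necessary, we may assume that $zV^my=0$. Since $zAy\ne0$, there is an integer $\ell\ge m$ with
\[
zV^\ell y=0\qquad\text{and}\qquad zV^{\ell+1}y\ne0 .
\]
For $0\le j\le m$ we have $V^{\ell+1}=V^jV^{\ell+1-j}$. So we can choose $u_j\in V^j$ and $v_j\in V^{\ell+1-j}$ such that $w_j:=zu_jv_jy$ is nonzero.

Put $S_{-1}=0$ and $S_j=\sum_{i=0}^jV^{m-i}zV^i$, so that $S_m=T_m(z)$. If $i<j$, then $zV^iv_jy\subseteq zV^\ell y=0$. Thus right multiplication by $v_jy$ kills $S_{j-1}$. It maps $S_j$ onto a space containing $V^{m-j}w_j$. By (\ref{eq: linear}),
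\[
\dim(S_j/S_{j-1})\ge m-j+1 .
\]
Summing over $j=0,\ldots,m$ gives the result.
\end{proof}

The perturbation argument in the next lemma is a standard one from the study of spaces of linear maps of bounded rank; see Flanders \cite{Fl}.

\begin{lem}\label{lem: generic}
Let $K$ be infinite, and let $W$ and $Z$ be finite-dimensional subspaces of a $K$-algebra. Then at least one of the following holds:
\begin{enumerate}
\item[(a)] some $w\in Z$ satisfies $\dim Ww=\dim W$ or $\dim wW=\dim W$;
\item[(b)] there are nonzero $y,y'\in W$ with $yZy'=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose $w\in Z$ for which $r=\dim Ww$ is as large as possible. If (a) fails, there are nonzero $y,y'\in W$ with $yw=0$ and $wy'=0$. We claim that
\[
yZ\subseteq Ww .
\]
This gives $yZy'\subseteq Wwy'=0$, which is (b).

Suppose that $b\in Z$ and $yb\notin Ww$. Choose $a_1,\ldots,a_r\in W$ such that $a_1w,\ldots,a_rw$ is a basis of $Ww$. For $\lambda\in K$, consider the $r+1$ elements
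\[
a_1(w+\lambda b),\ \ldots,\ a_r(w+\lambda b),\ yb
\]
of the finite-dimensional space $WZ$. They are linearly independent when $\lambda=0$. Hence some minor of size $r+1$ of their coordinate matrix is a nonzero polynomial in $\lambda$. As $K$ is infinite, they are also independent for some $\lambda\ne0$. But $yb=\lambda^{-1}y(w+\lambda b)$, so they all lie in $W(w+\lambda b)$. This contradicts the maximality of $r$, and proves the claim.
\end{proof}

We can now prove the estimate on which the paper rests.

\begin{thm}[Gap theorem for ideals]\label{thm: gap}
Let $K$ be a field, let $A$ be a prime $K$-algebra with a frame $V$, and suppose that $\GK(A)>1$. Then every nonzero $z\in A$ satisfies
\[
\dim T_{3m}(z)\ge\binom{m+2}{2}\quad\text{for all } m\ge0,
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{\dim T_n(z)}{n^2}\ge\frac18 .
\]
\end{thm}

\begin{proof}
Extending scalars to $K(t)$ preserves the hypotheses, by Remark \ref{rem: base}, and does not change $\dim T_n(z)$. So we may assume that $K$ is infinite.

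Let $e\ge0$ be the least integer such that $V^ez$ has zero left annihilator in $A$, and put $e=\infty$ if there is no such integer. By Lemma \ref{lem: annihilator},
\begin{equation}\label{eq: below}
\dim T_m(z)\ge\binom{m+2}{2}\qquad\text{if } m<e .
\end{equation}
If $e=\infty$, this proves both assertions.

Suppose that $e$ is finite. We show that
\begin{equation}\label{eq: above}
\dim T_{2m+e}(z)\ge\binom{m+2}{2}\qquad\text{for all } m\ge0 .
\end{equation}
Apply Lemma \ref{lem: generic} with $W=V^m$ and $Z=V^ezV^m$.

In case (a), both $Ww$ and $wW$ lie in $T_{2m+e}(z)$, and one of them has dimension $\dim V^m$. So (\ref{eq: above}) follows from Proposition \ref{prop: Bergman}.

In case (b), there are nonzero $y,y'\in V^m$ with $yV^ezV^my'=0$. By the definition of $e$, there is $u\in V^e$ such that $z':=yuz$ is nonzero. Then $z'V^my'=0$, so Lemma \ref{lem: annihilator} gives $\dim T_m(z')\ge\binom{m+2}{2}$. Since $z'\in T_{m+e}(z)$, we have $T_m(z')\subseteq T_{2m+e}(z)$ by (\ref{eq: nested}). This proves (\ref{eq: above}).

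The first assertion of the theorem follows from (\ref{eq: below}) when $m<e$, and from (\ref{eq: above}) when $m\ge e$. For the second, let $n\ge e$ and take $m=\lfloor(n-e)/2\rfloor$ in (\ref{eq: above}). This gives $\dim T_n(z)\ge(n-e)^2/8$.
\end{proof}

Because the constant does not depend on the field, we may apply the theorem over the extended centroid. A larger extended centroid then forces proportionally faster growth over $K$.

\begin{cor}\label{cor: centroid}
Let $R$ be a prime $K$-algebra with a frame $V$ and $\GK(R)>1$, and let $I$ be a nonzero ideal of $R$. Let $d$ be a positive integer. If $d>1$, assume that $R$ is not PI and that $d\le\dim_KC(R)$. Then there are $z_1,\ldots,z_d\in I$ with
\[
\liminf_{n\to\infty}\frac{\dim_K\bigl(T_n(z_1)+\cdots+T_n(z_d)\bigr)}{n^2}\ge\frac d8 .
\]
\end{cor}

\begin{proof}
For $d=1$ this is Theorem \ref{thm: gap}. Let $d>1$, put $C=C(R)$, and choose $c_1,\ldots,c_d\in C$ linearly independent over $K$. By Remark \ref{rem: denominators}, there is a nonzero $z\in R$ such that every $z_s:=c_sz$ lies in $I$.

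The central closure $RC$ is a prime $C$-algebra with frame $CV$. Its Gelfand-Kirillov dimension over $C$ is greater than one. Otherwise $RC$, and hence $R$, would satisfy a standard identity by Proposition \ref{prop: PI}. Theorem \ref{thm: gap}, applied over $C$, shows that $N(n):=\dim_CCT_n(z)$ satisfies $\liminf N(n)/n^2\ge1/8$.

Choose $b_1,\ldots,b_{N(n)}\in T_n(z)$ linearly independent over $C$. The $dN(n)$ elements $c_sb_j$ are linearly independent over $K$. Since $c_s$ is central, $c_sb_j\in c_sT_n(z)=T_n(z_s)$. The result follows.
\end{proof}

\section{The prime spectrum}\label{Spectrum}

We restate the main theorem and prove it.

\medskip

\noindent\textbf{Theorem \ref{thm: main}.} \emph{Let $A$ be a $K$-algebra with a frame $V$, and suppose that $\gamma=\liminf\dim V^n/n^2$ is finite. Then:
\begin{enumerate}
\item $A$ has at most $8\gamma$ large prime ideals;
\item every chain of prime ideals of $A$ has length at most $8\gamma+1$;
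\item $\sum_P \dim_K C(A/P)\le 8\gamma$, where $P$ runs over the primes for which $A/P$ is not PI.
\end{enumerate}}

\begin{proof}
Let $P_1,\ldots,P_r$ be distinct large primes. If $A/P_i$ is PI, put $d_i=1$. Otherwise let $d_i$ be any positive integer with $d_i\le\dim_KC(A/P_i)$. Both (1) and (3) follow once we show that
\begin{equation}\label{eq: budget}
d_1+\cdots+d_r\le8\gamma .
\end{equation}

Number the primes so that $P_j\not\subseteq P_i$ whenever $j<i$. This is achieved by listing a maximal member first, then a maximal member among the rest, and so on. Put
\[
I_0=A,\qquad I_i=P_1\cap\cdots\cap P_i .
\]
The prime $P_i$ contains none of $P_1,\ldots,P_{i-1}$, so it does not contain their product. Hence the image of $I_{i-1}$ in $A/P_i$ is a nonzero ideal.

Apply Corollary \ref{cor: centroid} to this ideal, with $d=d_i$ and with the image of $V$ as a frame of $A/P_i$. Lift the resulting elements to $z_{i,1},\ldots,z_{i,d_i}\in I_{i-1}$, and choose $h$ such that $z_{i,s}\in V^h$ for all $i$ and $s$. Then
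\[
T_n(z_{i,1})+\cdots+T_n(z_{i,d_i})\subseteq I_{i-1}\cap V^{n+h}.
\]
The kernel of the map $I_{i-1}\cap V^{n+h}\to A/P_i$ is $I_i\cap V^{n+h}$. Therefore, as $n\to\infty$,
\[
\dim(I_{i-1}\cap V^{n+h})-\dim(I_i\cap V^{n+h})\ge\Bigl(\frac{d_i}{8}-o(1)\Bigr)n^2 .
\]
Adding these inequalities for $i=1,\ldots,r$ gives
\[
\dim V^{n+h}\ge\Bigl(\frac{d_1+\cdots+d_r}{8}-o(1)\Bigr)n^2 ,
\]
and (\ref{eq: budget}) follows.

It remains to prove (2). By Proposition \ref{prop: PI}(i), a prime that properly contains a small prime has finite codimension, and so is maximal. Hence a chain of primes has at most two small members. By (1), it has at most $8\gamma+2$ members in all, so its length is at most $8\gamma+1$.
\end{proof}

In particular, by Proposition \ref{prop: PI}, such an algebra has at most $8\gamma$ primitive ideals of infinite codimension.

The large primes can now play the part that the vertices play in \cite{ABR}. In the next result, rationality is due to Bell and Smoktunowicz \cite{BS2} when the growth is quadratic; the trichotomy is the new assertion.

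\begin{cor}\label{cor: DM}
Let $A$ be as in Theorem \ref{thm: main}, and let $P$ be a prime such that $A/P$ is not PI. Then $P$ is rational, and exactly one of the following holds:
\begin{enumerate}
\item[(a)] $P$ is primitive and locally closed;
\item[(b)] $J(A/P)\ne0$;
\item[(c)] $P$ is an intersection of maximal ideals of finite codimension.
\end{enumerate}
The algebra $A$ satisfies the Dixmier-Moeglin equivalence if and only if no such prime satisfies (b) or (c). This is the case, for instance, if $A$ is Jacobson and its finite-dimensional simple factors have bounded PI degree.
\end{cor}

\begin{proof}
Rationality follows from Theorem \ref{thm: main}(3). Each of (a) and (c) implies that $J(A/P)=0$. Since $P$ has infinite codimension, (c) implies that $P$ is not locally closed. So the three cases exclude one another.

Suppose that (b) and (c) fail. Let $M$ be the intersection of the maximal ideals of finite codimension that contain $P$, with $M=A$ if there are none. Then $M\supsetneq P$. By Proposition \ref{prop: PI}, every small prime is an intersection of maximal ideals of finite codimension, so every small prime containing $P$ contains $M$. By Theorem \ref{thm: main}, only finitely many large primes $Q_1,\ldots,Q_s$ properly contain $P$. Every prime properly containing $P$ therefore contains the product $MQ_1\cdots Q_s$, which is not contained in $P$. Thus $P$ is locally closed. Since $J(A/P)=0$, it is the intersection of the primitive ideals containing it, and so it must be one of them. This is (a).

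Now consider a prime $Q$ such that $A/Q$ is PI, and apply Proposition \ref{prop: PI}(ii). If $Q$ is rational, then the center of $A/Q$ is a field, so $A/Q$ is simple and $Q$ is primitive. If $Q$ is locally closed, then it is primitive because $J(A/Q)=0$. If $Q$ is primitive, then $A/Q$ is finite-dimensional and simple, so $Q$ is rational and locally closed. Thus the three conditions agree for these primes, and the criterion follows.

Finally, the Jacobson property excludes (b). A bound on the PI degrees excludes (c), since it would make $A/P$ satisfy a standard identity.
\end{proof}

Case (b) does occur: Smoktunowicz and Vishne \cite{SV} constructed a prime monomial algebra of quadratic growth that is not semiprimitive.

Theorem \ref{thm: main} also restricts the stratification that comes from a grading. If $A$ is $\Z^r$-graded, the \emph{stratum} of a graded prime $P$ consists of the primes whose largest graded subideal is $P$.

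\begin{cor}\label{cor: strata}
Let $A$ be as in Theorem \ref{thm: main}, with any $\Z^r$-grading. Then every large prime $P$ is graded. If $A/P$ is not PI, then $P$ is the only point of its stratum.
\end{cor}

\begin{proof}
Let $F=K(t)$. For $1\le j\le r$, let $\sigma_j$ be the automorphism of $A\otimes_KF$ that multiplies the component of degree $(n_1,\ldots,n_r)$ by $t^{n_j}$. By Remark \ref{rem: base} and Theorem \ref{thm: main}, the large primes of $A\otimes_KF$ form a finite set containing $P\otimes_KF$. Each $\sigma_j$ permutes this set. So for some $N\ge1$, the ideal $P\otimes_KF$ is stable under all the $\sigma_j^N$. The joint eigenspaces of these maps are the homogeneous components. Hence $P\otimes_KF$ is graded, and so is $P$.

Any other prime $Q$ in the stratum of $P$ is not graded, hence is small, so $A/Q$ satisfies a standard identity. The values of the standard polynomial on $A$ generate a graded ideal, by multilinearity. This ideal lies in $Q$ and therefore in $P$. Thus $A/P$ is PI.
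\end{proof}

\bigskip

We finish with a construction showing that Theorem \ref{thm: main} fails for every faster rate of growth. It is a variation, with many words in place of one, on the recursion $v_{k+1}=v_ky^{p_k}v_k$ familiar from the construction of prime monomial algebras, as in \cite{SV}.

\begin{proof}[Proof of Theorem \ref{thm: sharp}]
Choose integers $1\le k_1<k_2<\cdots$ such that
\begin{equation}\label{eq: choice}
f(n)\ge19(i+1)n^2\qquad\text{whenever } n>4^{k_i}.
\end{equation}
For $i\ge1$ and $k\ge0$, put $g(i,k)=4^k+1$ if $k=k_i$, and $g(i,k)=4^k$ otherwise. Define words in the letters $x,y$ by
\[
w_{i,0}=x,\qquad
w_{i,k+1}=w_{i,k}\;y^{g(i,k)}\;w_{i,k}\;y^{g(i,k)}\;w_{i+1,k}.
\]
Every $w_{i,k}$ begins and ends with $x$. By induction on $k$, it has length at most $4^{k+1}$.

Let $\mathcal L_i$ be the set of words that occur as a block of consecutive letters in $w_{i,k}$ for some $k$. The recursion shows that $\mathcal L_{i+1}\subseteq\mathcal L_i$. Let $A$ be the quotient of $K\langle x,y\rangle$ by the span of the words outside $\mathcal L_1$. Let $P_i$ be the ideal of $A$ spanned by $\mathcal L_1\setminus\mathcal L_i$. Then $0=P_1\subseteq P_2\subseteq\cdots$, and $\mathcal L_i$ is a basis of $A/P_i$.

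\smallskip

\emph{Each $P_i$ is prime.} Let $a,b\in A/P_i$ be nonzero, with leading words $u,u'\in\mathcal L_i$ in the degree-lexicographic order. Both words occur in $w_{i,k}$ for large $k$, and $w_{i,k+1}$ contains two disjoint copies of $w_{i,k}$. So $uvu'\in\mathcal L_i$ for some word $v$. This is the leading word of $avb$, so $avb\ne0$.

\smallskip

\emph{The inclusions are strict.} The word $xy^{g(i,k_i)}x$ occurs in $w_{i,k_i+1}$. Every maximal run of the letter $y$ in a word $w_{i+1,k}$ has length $g(j,\ell)$ for some $j>i$ and some $\ell$. None of these numbers equals $4^{k_i}+1$. So $xy^{g(i,k_i)}x\in\mathcal L_i\setminus\mathcal L_{i+1}$.

\smallskip

\emph{The growth is bounded by $f$.} Fix $n\ge1$, and let $k\ge0$ be least with $4^k\ge n$, so that $4^k<4n$. Put
\[
\mu(n)=\#\{i: 4^{k_i}<n\}=\#\{i:k_i<k\}.
\]
For the indices $j$ with $k_j\ge k$, the construction of $w_{j,k}$ involves none of the exceptional exponents, so these words all coincide. Hence there are at most $\mu(n)+1$ distinct words $w_{j,k}$.

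For $\ell\ge k$, the word $w_{1,\ell}$ consists of words $w_{j,k}$ separated by runs of $y$ of length at least $n$. So every word of length $n$ in $\mathcal L_1$ occurs in some $y^nw_{j,k}y^n$. Each of the latter contains at most $4^{k+1}+n+1\le18n$ words of length $n$. Thus $\mathcal L_1$ has at most $18n(\mu(n)+1)$ words of length $n$. Since $\mu$ is nondecreasing, the frame $V=K+Kx+Ky$ satisfies
\[
\dim V^n\le1+18n^2(\mu(n)+1)\le19(\mu(n)+1)n^2 .
\]
For $n>4^{k_1}$ this is at most $f(n)$, by (\ref{eq: choice}) with $i=\mu(n)$.
\end{proof}

Together, Theorems \ref{thm: main} and \ref{thm: sharp} show that the bound $\dim V^n\le f(n)$ for large $n$ forces the ascending chain condition on prime ideals if and only if $\liminf f(n)/n^2$ is finite. Our arguments leave two related questions unanswered.
\begin{enumerate}
\item Can the constant $1/8$ in Theorem \ref{thm: gap} be raised to $1/2$? The bound in Theorem \ref{thm: main}(1) would then be $2\gamma$, which is attained in Example \ref{exam: Toeplitz}.
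\item Is a finitely generated, prime, semiprimitive algebra of quadratic growth either primitive or PI? This well-known question has a positive answer for monomial algebras \cite{BS1} and for Goldie algebras over uncountable fields \cite{Bell2}. By Corollary \ref{cor: DM}, a counterexample would have to be a subdirect product of finite-dimensional simple algebras of unbounded PI degree.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABR} G. Abrams, J. P. Bell, and K. M. Rangaswamy, The Dixmier-Moeglin equivalence for Leavitt path algebras, \emph{Algebr. Represent. Theory} 15 (2012), 407--425; arXiv:1005.4321.

\bibitem{BMM} K. I. Beidar, W. S. Martindale III, and A. V. Mikhalev, \emph{Rings with Generalized Identities}, Marcel Dekker, New York, 1996.

\bibitem{Bell1} J. P. Bell, Examples in finite Gelfand-Kirillov dimension II, \emph{Comm. Algebra} 33 (2005), 3323--3334.

\bibitem{Bell2} J. P. Bell, A dichotomy result for prime algebras of Gelfand-Kirillov dimension two, \emph{J. Algebra} 324 (2010), 831--840.

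\bibitem{BS1} J. P. Bell and A. Smoktunowicz, The prime spectrum of algebras of quadratic growth, \emph{J. Algebra} 319 (2008), 414--431.

\bibitem{BS2} J. P. Bell and A. Smoktunowicz, Extended centres of finitely generated prime algebras, \emph{Comm. Algebra} 38 (2010), 332--345.

\bibitem{Fl} H. Flanders, On spaces of linear transformations with bounded rank, \emph{J. London Math. Soc.} 37 (1962), 10--16.

\bibitem{KL} G. R. Krause and T. H. Lenagan, \emph{Growth of Algebras and Gelfand-Kirillov Dimension}, revised edition, Graduate Studies in Mathematics 22, American Mathematical Society, Providence, 2000.

\bibitem{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian Rings}, revised edition, Graduate Studies in Mathematics 30, American Mathematical Society, Providence, 2001.

\bibitem{SSW} L. W. Small, J. T. Stafford, and R. B. Warfield, Jr., Affine algebras of Gelfand-Kirillov dimension one are PI, \emph{Math. Proc. Cambridge Philos. Soc.} 97 (1985), 407--414.

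\bibitem{SV} A. Smoktunowicz and U. Vishne, An affine prime non-semiprimitive monomial algebra with quadratic growth, \emph{Adv. in Appl. Math.} 37 (2006), 511--513.

\end{thebibliography}

\end{document}
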